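# Four-loop ε-expansion for the Heisenberg spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the critical exponents of the $m$-vector spin glass to fourth order in $\varepsilon=6-d$, one order beyond the known series for $m\ge2$. The replica factors are obtained in closed form for every $m$. The third-order Heisenberg coefficients used to interpret the $4d$ simulations turn out to be incorrect, and we correct them. The fourth order shows that the agreement of the Padé approximants with those simulations is uncontrolled.

PACS Numbers 75.10.Nr, 64.60.F-

---

The position of the lower critical dimension of the short range Heisenberg spin glass has been debated for decades. In $d=4$, Coluzzi [1] found evidence for a transition at $T_c\simeq0.5$ with $\nu\simeq0.75$. This was compared with $\nu\simeq0.8$, $\eta\simeq-0.4$, obtained by resumming Green's third-order series [2]. Later simulations first suggested purely chiral order [3], and then simultaneous spin and chiral order with $\nu\simeq1.0$ [4].

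Meanwhile the cubic field theory has been renormalized at three [5], four [6] and five loops [7]. For Ising spins, Yeo, Moore and Aspelmeier [8] corrected two of Green's replica factors, and five-loop results have recently appeared [9]. We know of no published series beyond Green's for vector spins.

We have carried the expansion to four loops for arbitrary $m$. The momentum integrals are taken from Gracey [6]; what is new is the replica algebra and the resulting series. We do not prove that $T_c>0$ in $d=4$, nor do we obtain exponents more accurate than those of [4]. Our main conclusion is that the third-order resummation does not survive the next term.

We first define the theory and quote the general renormalization group functions. We then compute the replica factors, and finally give the exponents and discuss $d=4$.

The model is ${\cal H}=-\sum_{\langle ij\rangle}J_{ij}\,\vec\sigma_i\cdot\vec\sigma_j$, with unit $m$-component spins and symmetric Gaussian couplings. Near $d=6$ its transition is described by [10]

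$$
{\cal H}_{\rm eff}=\int d^dx\left[\tfrac14{\rm tr}(\nabla Q)^2+\tfrac r4\,{\rm tr}\,Q^2-\tfrac w6\,{\rm tr}\,Q^3\right].\tag{1}
$$

Here $Q_{AB}$ is a symmetric matrix with indices $A=(a,\mu)$, where $a=1,\dots,n$ labels the replica and $\mu=1,\dots,m$ the spin component. It vanishes when $A$ and $B$ belong to the same replica, and $n\to0$ at the end.

Let $K$ be the graph whose vertices are the indices $A$, two of them being joined when their replicas differ. The independent fields $\phi_e$ are labelled by the edges of $K$, and ${\rm tr}\,Q^3=\sum d_{efg}\phi_e\phi_f\phi_g$. The tensor $d_{efg}$ is 1 if $e,f,g$ form a triangle and 0 otherwise. If we add sets of vertices modulo 2, the triangle condition reads $e+f+g=0$.

This conservation law forces the two external labels of a self-energy diagram to coincide, and the three of a vertex diagram to form a triangle. All edges of $K$ are equivalent by symmetry, and so are all ordered triangles. The two kinds of diagram are therefore proportional to $\delta_{ef}$ and $d_{efg}$, which are the hypotheses of [6].

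The one-loop self-energy has the factor $\alpha=2m(n-2)$. For a vertex diagram, join the three legs at a new vertex to obtain a cubic graph $\Gamma$. Its factor is

$$
T(\Gamma)=\frac{W(\Gamma)}{n(n-1)(n-2)m^3},\tag{2}
$$

where $W(\Gamma)$ counts the labellings of the lines of $\Gamma$ by edges of $K$ with a triangle at every vertex. Nine graphs are needed at four loops.

| Factor | Graph | Name in [6] |
|---|---|---|
| $\beta$ | tetrahedron | $T_3$ |
| $\gamma$ | Möbius ladder, 3 rungs | $T_5$ |
| $\delta$ | cube | $T_{71}$ |
| $\lambda$ | Möbius ladder, 4 rungs | $T_{72}$ |
| $P$ | pentagonal prism | $T_{91}$ |
| $M$ | Möbius ladder, 5 rungs | $T_{94}$ |
| $X$ | two squares, joined directly at two opposite corners and through a rung at the other two | $T_{92},T_{96},T_{98}$ |
| $Y$ | ladder with 3 rungs, closed on a square in crossed order | $T_{93},T_{95},T_{97}$ |
| $Z$ | Petersen graph | $T_{99}$ |

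*Table 1: The primitive graphs.*

In the normalization of [6], with $u\propto-w^2$, the fixed point and the exponents are given by

$$
\sum_k b_ku^k=\frac\varepsilon4,\qquad \eta=2\sum_kc_ku^k,\qquad \nu^{-1}-2+\eta=2\sum_ke_ku^k,\tag{3}
$$

and the correction-to-scaling exponent is $\omega=4\sum_k k\,b_ku^k$. Put $\zeta_s=\zeta(s)$ and $\kappa=\frac1{16}\alpha\gamma-\frac54\beta\gamma+\frac32\lambda$. After grouping equal factors, Eqs. (3.1), (3.2) and (3.4) of [6] become

$$
\begin{aligned}
b_1={}&(4\beta-\alpha)/8,\qquad b_2=(-11\alpha^2+66\alpha\beta-108\beta^2-72\gamma)/288,\\
b_3={}&[-821\alpha^3+6078\alpha^2\beta-12564\alpha\beta^2-11664\beta^3-9288\alpha\gamma\\
&+61344\beta\gamma+20736(\delta-\lambda)]/41472+\zeta_3\kappa,\\
b_4={}&[-20547\alpha^4+185774\alpha^3\beta-510960\alpha^2\beta^2-437472\alpha\beta^3+3005424\beta^4\\
&-285336\alpha^2\gamma+2744064\alpha\beta\gamma-6763392\beta^2\gamma-1321920\gamma^2\\
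&+(1005696\alpha-7755264\beta)(\delta-\lambda)]/1492992+\tfrac12(M-P)\\
&+\zeta_3\big[\tfrac1{864}\alpha^3\beta-\tfrac1{48}\alpha^2\beta^2+\tfrac14\alpha\beta^3-\tfrac54\beta^4+\tfrac{49}{576}\alpha^2\gamma-\tfrac{131}{72}\alpha\beta\gamma\\
&\qquad+\tfrac{401}{72}\beta^2\gamma+\tfrac78\gamma^2+(\tfrac1{12}\alpha-\tfrac{11}3\beta)\delta+(\tfrac{79}{48}\alpha-\tfrac{49}{12}\beta)\lambda\\
&\qquad-5P-\tfrac32M-\tfrac{25}2X+\tfrac{35}2Y+Z\big]+2\zeta_4b_1\kappa\\
&+\zeta_5\big[(10\beta-\tfrac5{12}\alpha)\delta+5P+\tfrac{25}2X-25Y-\tfrac54Z\big],
\end{aligned}\tag{4}
$$

$$
\begin{aligned}
c_1={}&-\alpha/12,\qquad c_2=\alpha(24\beta-11\alpha)/432,\\
c_3/\alpha={}&[-821\alpha^2+3222\alpha\beta-3060\beta^2-4536\gamma+2592\zeta_3\gamma]/62208,\\
c_4/\alpha={}&[-2283\alpha^3+12428\alpha^2\beta-14872\alpha\beta^2-43392\beta^3-20928\alpha\gamma\\
&+122496\beta\gamma+59904(\delta-\lambda)]/248832\\
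&+\zeta_3[2\alpha^2\beta-24\alpha\beta^2+144\beta^3+49\alpha\gamma-304\beta\gamma+48\delta+120\lambda]/864\\
&+\zeta_4[12\lambda-\alpha\gamma-4\beta\gamma]/96-\tfrac5{18}\zeta_5\delta,
\end{aligned}\tag{5}
$$

$$
\begin{aligned}
e_1={}&-\alpha/2,\qquad e_2=\alpha(24\beta-\alpha)/48,\\
e_3/\alpha={}&[-380\alpha^2+711\alpha\beta-1170\beta^2-756\gamma+432\zeta_3\beta(\alpha-2\beta)]/1728,\\
e_4/\alpha={}&[42635\alpha^3+364812\alpha^2\beta-200088\alpha\beta^2-134784\beta^3-505872\alpha\gamma\\
&+2376000\beta\gamma+1638144(\delta-\lambda)]/746496\\
&+\zeta_3[-40\alpha^3+303\alpha^2\beta-630\alpha\beta^2+4428\beta^3+81\alpha\gamma\\
&\qquad-3444\beta\gamma+1008\delta+792\lambda]/864\\
&+\zeta_4[-3\alpha^2\beta+18\alpha\beta^2-24\beta^3+\alpha\gamma-20\beta\gamma+24\lambda]/32\\
&+\zeta_5[-20\alpha\beta^2-40\beta^3+40\beta\gamma-30\delta+35\lambda]/12 .
\end{aligned}\tag{6}
$$

Eight of the nine factors are traces of three operators acting on ordered pairs of edges of $K$:

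- the exchange $S$ of the two edges;
- the rung $R(e,f;e',f')=\sum_gd_{ege'}d_{fgf'}$;
- the crossed box $C(e_1,e_3;e_2,e_4)$, which counts the labellings of a square whose legs carry $e_1,e_2,e_3,e_4$ in cyclic order.

For the prism with $k$ rungs $W={\rm tr}\,R^k$. For the Möbius ladder $W={\rm tr}\,R^kS$, and $k=2$ gives the tetrahedron. For $X$ and $Y$ we have $W={\rm tr}\,RC^2$ and $W={\rm tr}\,R^3C$. Reflecting the square gives $CS=SC=C$. All three operators conserve $e+f$, so we can diagonalize them sector by sector.

In sector I we have $e=f$, and the states are functions of one edge. The rung acts as

$$(R\varphi)(A,B)=\sum_D[\varphi(A,D)+\varphi(D,B)],$$

with $D$ in the other $n-2$ replicas. The element $C(e,e;f,f)$ equals $2m(n-2)$ if $e=f$, equals 4 if $e$ and $f$ involve four different replicas, and vanishes otherwise. There are three invariant subspaces.

- On functions of the replica indices alone, $R/m$ is the adjacency matrix of pairs of replicas with one common element, and $[C-2m(n-2)]/4m^2$ is that of disjoint pairs. Their joint eigenvalues are $\big(2(n-2),\binom{n-2}2\big)$, $(n-4,3-n)$ and $(-2,1)$.
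- On functions $v_b(A)+v_a(B)$, where $a,b$ are the replicas of $A,B$ and $v$ has zero sum over the spin index, $R$ acts as $v_b(A)\mapsto m\sum_{b'\ne a,b}v_{b'}(A)$.
- On functions with zero sum over each spin index, $R=0$.

On the last two subspaces the off-diagonal part of $C$ vanishes.

In sectors II and III we have $e+f=\{U,V\}$, with $U,V$ in the same replica (II) or in different ones (III). The states are $(AU,AV)$ and $(AV,AU)$. A rung moves $A$ to another replica; in III it can also carry the label $UV$ and exchange the two edges. The motion of $A$ is given by the adjacency matrix ${\cal A}_p$ of $K$ restricted to $p$ replicas, with $p=n-1$ in II and $p=n-2$ in III. Its eigenvalues are $m(p-1)$, $-m$ and $0$, with multiplicities $1$, $p-1$ and $p(m-1)$.

To find $C$, take the legs $AU,BU,AV,BV$. If $A=B$, two opposite sides of the square carry the same label, of the form $AD$ or $UV$. This gives $m(n-2)$ labellings in II and $m(n-3)+1$ in III. If $A\ne B$, the side between $AU$ and $BU$ is $AB$ or $UD$, and closing the square forces $D=V$. There are then two labellings if both $AB$ and $UV$ are edges, and none otherwise.

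In sectors IV, V and VI the set $e+f$ has four vertices, distributed among the replicas as $1+1+1+1$, $2+1+1$ and $2+2$. A state is an ordered splitting of this set into two edges. A rung exchanges a vertex of $e$ with a vertex of $f$ from another replica, provided the new pairs are edges. The number of such moves is 4, 1 and 0 respectively, and this is also the element of $C$ between equal unordered splittings. For different splittings, say with legs $12,13,34,24$, the sides must be $2D,1D,3D,4D$ with $D$ in an unused replica. The element of $C$ is then $m(n-4)$, $m(n-3)$ and $m(n-2)$ respectively.

The resulting spectrum is collected in Table 2.

| Sector | Multiplicity | $S$ | $R$ | $C$ |
|---|---|---|---|---|
| I | $1$ | $1$ | $2c$ | $2c[1+m(n-3)]$ |
| I | $n-1$ | $1$ | $m(n-4)$ | $2c-4m^2(n-3)$ |
| I | $n(n-3)/2$ | $1$ | $-2m$ | $2c+4m^2$ |
| I | $n(m-1)$ | $1$ | $c$ | $2c$ |
| I | $n(n-2)(m-1)$ | $1$ | $-m$ | $2c$ |
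| I | $n(n-1)(m-1)^2/2$ | $1$ | $0$ | $2c$ |
| II | $nm(m-1)/2$ | $\pm1$ | $z$ | $(1+S)c$ |
| III | $n(n-1)m^2/2$ | $\pm1$ | $z+S$ | $(1+S)[m(n-3)+1+2z]$ |
| IV | $\binom n4m^4$ | $1$ | $4$ | $8+4m(n-4)$ |
| IV | $2\binom n4m^4$ | $1$ | $-2$ | $8-2m(n-4)$ |
| IV | $3\binom n4m^4$ | $-1$ | $0$ | $0$ |
| V | $n(n-1)(n-2)m^3(m-1)/4$ | $\pm1$ | $s$ | $(1+S)[1+sm(n-3)]$ |
| VI | $n(n-1)m^2(m-1)^2/8$ | $\pm1$ | $0$ | $(1+S)sc$ |

*Table 2: Joint spectrum, with $c=m(n-2)$. Each row occurs for every value of $S$, of $s=\pm1$ and of $z$ that appears in it. Here $z$ runs over the eigenvalues of ${\cal A}_p$ with their multiplicities.*

The traces are polynomials in $n$. By (2), the factor at $n=0$ is the coefficient of $n$ divided by $2m^3$. Table 3 lists the contribution of each sector; sector VI gives none.

| | I | II | III | IV | V |
|---|---|---|---|---|---|
| $\beta$ | $1$ | 0 | 0 | $-3m$ | 0 |
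| $\gamma$ | $1-3m$ | 0 | $1-9m$ | $-6m$ | 0 |
| $\delta$ | $7m^2-19m$ | $7m^3-7m^2$ | $-39m^3-18m+1$ | $-36m$ | $m-1$ |
| $\lambda$ | $7m^2-19m$ | 0 | $48m^2$ | $-36m$ | 0 |
| $P$ | $167m^2-15m^3$ | $15m^3-15m^4$ | $120m^4+120m^2$ | $-120m$ | 0 |
| $M$ | $167m^2-15m^3$ | 0 | $-195m^3-30m+1$ | $-120m$ | 0 |
| $X$ | $96m^2$ | 0 | $186m^2-60m+2$ | $192m^2-96m^3$ | $12m-12m^2$ |
| $Y$ | $132m^2-4m$ | $6m^3-6m^2$ | $-114m^3+111m^2-30m+1$ | $144m^2-48m$ | $3m-3m^2$ |

*Table 3: Contributions to the replica factors at $n=0$.*

The Petersen graph contains no square and needs another argument. In any labelling of $\Gamma$, the lines whose label contains a given index $A$ form disjoint circuits. Taken over all $A$, these circuits cover each line twice. Conversely, given such a cover, we may assign an index to each circuit, provided circuits sharing a line receive different replicas. Hence, at any loop order,

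$$
W(\Gamma)=\sum_{\cal C}m^{|{\cal C}|}\,\chi_{\cal C}(n).\tag{7}
$$

The sum runs over the circuit double covers of $\Gamma$ (see [11] for their enumeration). The polynomial $\chi_{\cal C}$ is the chromatic polynomial of the graph in which two circuits are adjacent when they share a line.

For the Petersen graph $\chi_{\cal C}(4)=0$. Otherwise, identifying four replicas with $\mathbb Z_2^2$ and colouring each line by the sum of its two replicas would give a 3-edge-colouring, which this graph does not have. Its circuits have lengths 5, 6, 8 or 9, and the lengths in a cover add up to 30. A cover thus consists either of six pentagons or of five mutually adjacent circuits, with at most one of length 8 or 9. Two circuits of a cover never share two consecutive lines. There are four cases.

1. *Six pentagons.* Fix one of them. The other pentagon through each of its lines must use the two outgoing lines at the ends, and is then unique. The 12 pentagons therefore give 2 covers, with all six circuits mutually adjacent.

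2. *A nonagon.* Number its vertices $0,\dots,8$, with chords $15,48,72$ and a last vertex $v$ joined to $0,3,6$. The other circuit through $01$ begins $v,0,1,5$. If it turned to $4$, it would have to continue $8,7,2,3$. The other circuit through $12$ would then contain the consecutive lines $56,67$, which is impossible. So it is the pentagon $v0156$. By the threefold symmetry there are three such pentagons, and the hexagon $127845$ completes the cover. The 20 nonagons give 20 covers.

3. *An octagon.* Number its vertices $0,\dots,7$, with chords $15,37$ and two further adjacent vertices joined to $0,4$ and to $2,6$. Each of the other four circuits consists of one path through a chord and one path through the further vertices. The latter paths have endpoints $04$, $26$, and either $02,46$ or $06,24$. One chord must supply $04$ and $26$, and the other chord then fixes the rest. The 15 octagons give 30 covers.

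4. *Five hexagons.* A hexagon is the complement of a vertex together with its neighbours. Every vertex would have to lie in exactly two of five such neighbourhoods. The indicator function of their centres, minus $\frac12$, would be an adjacency eigenvector with eigenvalue $-1$. The spectrum is $\{3,1,-2\}$, so there is no such cover.

It follows that $Z=50m^2(n-3)(n-4)+2m^3(n-3)(n-4)(n-5)$. Together with Table 3 we obtain, at $n=0$,

$$
\begin{gathered}
\alpha=-4m,\quad\beta=1-3m,\quad\gamma=2-18m,\quad\delta=-32m^3-72m,\quad\lambda=55m(m-1),\\
P=105m^4+287m^2-120m,\qquad M=-210m^3+167m^2-150m+1,\\
X=-96m^3+462m^2-48m+2,\qquad Y=-108m^3+378m^2-79m+1,\\
Z=-120m^3+600m^2 .
\end{gathered}\tag{8}
$$

Equations (3)–(6) and (8) give the four-loop exponents for every $m$.

We have checked the algebra in three ways.

- The cube and the four-rung Möbius ladder can each be written as a trace in two ways, and ${\rm tr}\,RC$ is the triangular prism. At $n\to0$ and for all $m$, Table 2 satisfies the resulting identities ${\rm tr}\,C^2={\rm tr}\,R^4$, ${\rm tr}\,R^2C={\rm tr}\,R^4S$ and $T({\rm prism})=\beta^2$.
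- For $m=1$ the table gives $\delta=n^3-9n^2+54n-104$ and $\lambda=5n^2-14n$, the corrected factors of [8].
- For $m=1$, $n=3$ it gives $W=30,36,12,18$ for $P,M,X,Y$. These are the numbers of 3-edge-colourings of the four graphs, as they must be.

For Heisenberg spins, (8) gives

$$(\alpha,\beta,\gamma,\delta,\lambda)=(-12,-8,-52,-1080,330),$$

$$(P,M,X,Y,Z)=(10728,-4616,1424,250,2160).$$

The coefficients in (3) are therefore

$$
\begin{aligned}
&b_1=-\tfrac52,\quad b_2=\tfrac{11}2,\quad b_3=\tfrac{101}8+14\zeta_3,\\
&b_4=-\tfrac{9764099}{216}-\tfrac{1724435}{18}\zeta_3-70\zeta_4+143490\zeta_5,\\[4pt]
&c_1=1,\quad c_2=\tfrac53,\quad c_3=-\tfrac{535}{12}+26\zeta_3,\\
&c_4=\tfrac{121349}{108}+\tfrac{20716}9\zeta_3-209\zeta_4-3600\zeta_5,\\[4pt]
&e_1=6,\quad e_2=45,\quad e_3=153+96\zeta_3,\\
&e_4=\tfrac{1104335}{36}+\tfrac{178028}3\zeta_3-804\zeta_4-96430\zeta_5 .
\end{aligned}\tag{9}
$$

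With $t=\varepsilon/10$, the fixed point is $-u=t-2.2\,t^2+21.4615\,t^3+4477.38\,t^4+O(t^5)$. Substituting, we find our main result:

$$
\boxed{\begin{aligned}
\eta&=-0.2\,\varepsilon+0.077333\,\varepsilon^2-0.030930\,\varepsilon^3-0.91089\,\varepsilon^4+O(\varepsilon^5),\\
\nu^{-1}-2+\eta&=-1.2\,\varepsilon+1.164\,\varepsilon^2-1.19033\,\varepsilon^3-4.3591\,\varepsilon^4+O(\varepsilon^5),\\
\omega&=\varepsilon+0.22\,\varepsilon^2-0.33243\,\varepsilon^3-13.720\,\varepsilon^4+O(\varepsilon^5).
\end{aligned}}\tag{10}
$$

For XY spins, $m=2$, the same steps give

$$
\begin{aligned}
\eta&=-\tfrac29\varepsilon+0.17730\,\varepsilon^2+0.00033\,\varepsilon^3-4.3483\,\varepsilon^4+O(\varepsilon^5),\\
\nu^{-1}-2+\eta&=-\tfrac43\varepsilon+1.90329\,\varepsilon^2-1.63069\,\varepsilon^3-23.837\,\varepsilon^4+O(\varepsilon^5).
\end{aligned}\tag{11}
$$

The first two orders of $\eta$ and $\nu^{-1}-2+\eta$ in (10) coincide with those quoted in [1]. The third-order coefficients used there, $-0.078127$ and $-1.4735$, differ from ours by $0.04720$ and $0.2832$. These differences have the ratio $e_1/c_1=6$, which is what an error confined to $b_3$ produces. At this order $\delta$ and $\lambda$ enter only through $b_3$, and they are the two factors that [8] found to be wrong for $m=1$.

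Table 4 repeats the Padé analysis of [1] at $\varepsilon=2$, resumming the two series separately.

| Approximant | $\nu$ in [1] | $\eta$ in [1] | $\nu$ from (10) | $\eta$ from (10) |
|---|---|---|---|---|
| $[1,1]$ | 0.7096 | −0.2256 | 0.7096 | −0.2256 |
| $[1,2]$ | 0.8657 | −0.4945 | 0.7402 | −0.2282 |
| $[2,1]$ | 0.8224 | −0.2976 | 0.7369 | −0.2281 |

*Table 4: Second- and third-order approximants in $d=4$.*

The corrected third-order values, $\nu\simeq0.74$ and $\eta\simeq-0.23$, look very stable and lie closer to the data of [1] than the old ones. The fourth order shows that this stability cannot be read as accuracy. The signs stop alternating, although their alternation was the reason given in [1] for the resummation. Moreover, each fourth-order approximant with a nontrivial denominator has a pole between $d=6$ and $d=5$. For $[3,1]$, $[2,2]$ and $[1,3]$ the poles lie at

- $\varepsilon\simeq0.034,\ 0.001,\ 0.65$ for $\eta$;
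- $\varepsilon\simeq0.27,\ 0.011,\ 0.71$ for $\nu^{-1}-2+\eta$.

The origin of the jump is visible in (4). At $m=3$ the factors $\delta$ and $\lambda$ contribute $-540$ and $+430$ to $b_3$, and cancellations leave only $b_3\simeq29$. At four loops the five new graphs contribute $-12571$, out of a total $b_4\simeq-11651$. The conflict between the third-order estimate and the value $\nu\simeq1.0$ of [4] is therefore no evidence against the cubic fixed point.

The large coefficient $b_4$ drops out if we eliminate $u$ between the two exponents. With $y=2-1/\nu$, Eq. (9) gives

$$
\eta=-0.2\,y-0.14\,y^2-0.10332\,y^3-0.06811\,y^4+O(y^5).\tag{12}
$$

This relation does not involve $d$ explicitly, and its known coefficients decrease. At $\nu=0.75$ the partial sums are $-0.13,-0.20,-0.23,-0.24$. At $\nu=1$ they are $-0.20,-0.34,-0.44,-0.51$ and have not settled. We have no bound on the remainder in either case.

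We have obtained the $m$-vector exponents to four loops within the usual cubic replica theory, and corrected the Heisenberg series at three. The evidence for a transition in $d=4$ still rests on simulations. A reliable extrapolation to $\varepsilon=2$ would need the large-order behavior for $m>1$ and probably a fifth term, whose replica factors can be obtained from (7). Simulations in $d=5$ would offer a better test of (12).

**References**

[1] B. Coluzzi, *Numerical simulations on the 4d Heisenberg spin glass*, preprint Roma1 1054 (1994).

[2] J. E. Green, J. Phys. A **18**, L43 (1985).

[3] D. Imagawa and H. Kawamura, *Ordering of the Heisenberg spin glass in high dimensions*, arXiv:cond-mat/0211323.

[4] H. Kawamura and S. Nishikawa, *Ordering of the Heisenberg spin glass in four dimensions*, arXiv:1204.4020.

[5] O. F. de Alcantara Bonfim, J. E. Kirkham and A. J. McKane, J. Phys. A **13**, L247 (1980); **14**, 2391 (1981).

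[6] J. A. Gracey, Phys. Rev. D **92**, 025012 (2015), arXiv:1506.03357.

[7] M. Borinsky, J. A. Gracey, M. V. Kompaniets and O. Schnetz, Phys. Rev. D **103**, 116024 (2021), arXiv:2103.16224.

[8] J. Yeo, M. A. Moore and T. Aspelmeier, *Nature of perturbation theory in spin glasses*, arXiv:cond-mat/0501428.

[9] *Five-loop renormalization of the tensor $\varphi^3$ model*, arXiv:2612.42102.

[10] A. B. Harris, T. C. Lubensky and J.-H. Chen, Phys. Rev. Lett. **36**, 415 (1976).

[11] R. Hušek and R. Šámal, *Counting circuit double covers*, arXiv:2303.10615.
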